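\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Double planes with $p_g=q=1$ whose bicanonical map is not composed with the involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a minimal double plane of general type with $p_g=q=1$ and bicanonical map not composed with the involution exists if and only if $4\leq K^2\leq 8$. For each of these values we give equations, which can be checked by hand.

\noindent 2020 Mathematics Subject Classification: 14J29, 14J50.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$, so that $2\leq K^2\leq 9$. We write $g$ for the genus of its Albanese fibration and $\phi_2$ for its bicanonical map. An involution $i$ with $S/i$ rational makes $S$ a {\em double plane}.

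The case where $\phi_2$ is composed with $i$ has received much attention. By work of Xiao and Borrelli (\cite{Bo}), $S$ then has a genus $2$ fibration or is one of Du Val's double planes. Polizzi (\cite{Po}) classified these for $K^2=8$, Rito (\cite{Ri1}) constructed them for each $K^2=2,\ldots,8$, and Zhang (\cite{Zh}) studied $K^2=7$. Involutions with non-ruled quotient are treated in \cite{Ri0} and \cite{Ri2}.

For double planes with $\phi_2$ not composed with $i$, the only example I know in the literature is the one in \cite{Ri1}, which has $K^2=8$ and $g=4$ and was found by computer. Here we determine all the values of $K^2$ that occur.

\begin{theorem}\label{main}
Consider double planes $(S,i)$ with $S$ minimal of general type and $p_g=q=1$. Let $t$ be the number of isolated fixed points of $i$.
\begin{itemize}
\item[a)] If $\phi_2$ is not composed with $i$, then $4\leq K^2\leq 8$, and $t=K^2+2$ or $t=K^2$.
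\item[b)] For each pair
$$(K^2,g)=(4,2),\ (5,2),\ (6,3),\ (7,5),\ (8,4)$$
there is such a double plane with $\phi_2$ not composed with $i$ and $t=K^2+2$.
\end{itemize}
\end{theorem}

Thus the range of $K^2$ is settled, and so is the range of $K^2$ for $t=K^2+2$. I have not been able to decide whether $t=K^2$ occurs. Surfaces with the pairs $(K^2,g)$ in b) were already known (\cite{Ca2}, \cite{Ri1}; see also \cite{Pi}, \cite{Li}). What is new for $K^2=4,\ldots,7$ is the existence of the involution.

Section \ref{prelim} contains the proof of a) and the method of construction. In Section \ref{examples} we prove b). As in \cite{Ri1}, we look for the pencil that induces the Albanese fibration. We write it on a Galois cover of $S/i$, where it has low degree. Appendix \ref{planes} converts the resulting equations into plane models.

\bigskip
\noindent{\bf Notation and conventions}

Varieties are complex and projective, and fibrations have connected fibres. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. An {\em ordinary $(3,3)$-point} of a curve is a triple point which becomes an ordinary triple point after one blow-up. A map is {\em composed with} $i$ if it is invariant under $i$. The double cover formulas of \cite[V.22]{BPV} are used freely.

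\section{Preliminaries}\label{prelim}

\subsection{Double planes with $p_g=q=1$}

Let $(S,i)$ be as in Theorem \ref{main}, and let $R$ be the divisorial part of the fixed locus of $i$. Blowing up the $t$ isolated fixed points gives a surface $V$ and a double cover $\pi:V\to W$ of a smooth rational surface. Its branch locus is
$$B=B'+N_1+\cdots+N_t\equiv 2L,$$
where $B'$ is the image of $R$ and the $N_k$ are $(-2)$-curves. The divisor $D:=2K_W+B'$ is nef, because $\pi^*D$ is the pullback of $2K_S$.

Set $h:=h^0(W,2K_W+L)$. This is the dimension of the anti-invariant part of $H^0(S,2K_S)$. The following is the case $p_g(S)=q(S)=1$, $W$ rational, of the results in \cite[Section 1.1]{Bo} and \cite[Section 2]{Ri2}.

\begin{proposition}\label{formulas}
One has $L(K_W+L)=-2$ and
$$K_W(K_W+L)=h,\qquad t=K_S^2+4-2h,\qquad K_SR=K_S^2-2h.$$
The map $\phi_2$ is composed with $i$ if and only if $h=0$.
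\end{proposition}

We also need the description of the Albanese fibration $\alpha:S\to E$ given in \cite[Section 2.1]{Ri1}. The involution acts on $E$ with quotient $\mathbb P^1$, so $\alpha$ descends to a genus $g$ fibration $W\to\mathbb P^1$, and $V$ is the normalization of $W\times_{\mathbb P^1}E$. Hence the fibres over the four branch points of $E\to\mathbb P^1$ have the form
\begin{equation}\label{four}
F_j=B_j+2A_j,\qquad\text{with}\quad B=B_1+B_2+B_3+B_4.
\end{equation}

\subsection{Numerical restrictions}

The first lemma refines the comparison of Betti numbers in \cite[Section 2.2]{Ri2}.

\begin{lemma}\label{h2}
If $h>0$, then $2h-6\leq K_W^2\leq -1$. In particular $h\leq 2$.
\end{lemma}

\begin{proof}
Since $D$ is nef and $DK_W=2h>0$, we have $h^0(-K_W)=0$. Also $h^2(-K_W)=h^0(2K_W)=0$. Therefore $K_W^2+1=\chi(-K_W)\leq 0$. On the other hand $h^{1,1}(S)=12-K_S^2$ by Noether's formula, so
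$$10-K_W^2=h^{1,1}(W)\leq h^{1,1}(V)=12-K_S^2+t=16-2h.\qedhere$$
\end{proof}

\begin{lemma}\label{even}
If $g$ is even, then $K_S^2\geq 2h+2$.
\end{lemma}

\begin{proof}
With the notation of (\ref{four}), set $n_j:=\frac14B_j(2K_W+B_j)$. The $B_j$ are disjoint, so $\sum n_j=L(K_W+L)=-2$. By adjunction
$$(A_j+B_j)(K_W+A_j+B_j)=g-1+n_j$$
is an even integer. Thus $n_1,\ldots,n_4$ are odd integers with sum $-2$, and some $n_j$ is positive. Let $R_j$ be the part of $R$ over $B_j$, and let $t_j$ be the number of curves $N_k$ in $B_j$. Then $2n_j=K_SR_j-t_j$. As $K_S$ is nef, we get $K_S^2-2h=K_SR\geq K_SR_j\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, a)]
By Proposition \ref{formulas} and Lemma \ref{h2} we have $h=1$ or $2$, which gives the values of $t$. It remains to exclude $K_S^2=9$ and $K_S^2\leq 3$.

If $K_S^2=9$, then $S$ is a ball quotient (\cite{Ya}, \cite{Mi}). The curve $R$ is fixed by an isometry, so it is totally geodesic, and relative proportionality gives $K_SR=-3R^2$ (\cite{BHH}). This is impossible, since $K_SR=7$ or $5$.

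Suppose $K_S^2\leq 3$. By \cite{Ca1}, \cite{CC1} and \cite{CC2}, either $g=2$, or $K_S^2=g=3$ and the relative canonical map of $\alpha$ is birational. Lemma \ref{even} excludes $g=2$. In the second case the general fibre is not hyperelliptic. So, if $\mathcal V:=\alpha_*\omega_S$, the multiplication map
$$S^2\mathcal V\longrightarrow\alpha_*\omega_S^{2}$$
is an injective map of bundles of rank $6$. We have $\deg\mathcal V=\chi(\mathcal O_S)=1$, hence $\deg S^2\mathcal V=4$. Also $\deg\alpha_*\omega_S^2=K_S^2+\chi(\mathcal O_S)=4$. The map is therefore an isomorphism.

At each of its four fixed points on $E$, the involution acts on the $3$-dimensional fibre of $\mathcal V$ with an odd trace $\tau_j$. Its trace on the fibre of $S^2\mathcal V$ is $(\tau_j^2+3)/2\geq 2$. Since $H^1(S,2K_S)=0$, the holomorphic Lefschetz formula on $E$ computes the trace of $i$ on $H^0(S,2K_S)$:
$$4-2h=\frac12\sum_{j=1}^4\frac{\tau_j^2+3}{2}\geq 4.$$
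Thus $h=0$, a contradiction.
\end{proof}

\subsection{Double planes by base change}\label{method}

All our examples are obtained from the next lemma. The argument for $q=1$ is due to de Franchis.

\begin{lemma}\label{recognize}
Let $\widetilde S\to\widetilde E$ be a relatively minimal fibration of genus $g\geq 2$ over an elliptic curve, with $K_{\widetilde S}^2>0$. Let $G$ be a finite group of automorphisms of the fibration, acting freely on $\widetilde E$. Let $\tilde\imath$ be an involution of $\widetilde S$ commuting with $G$. Assume that $\widetilde S/\langle G,\tilde\imath\rangle$ is rational and that $\chi(\mathcal O_{\widetilde S})=|G|$.

Then $S:=\widetilde S/G$, with the involution $i$ induced by $\tilde\imath$, is a minimal double plane of general type with $p_g=q=1$ and Albanese fibres of genus $g$. The pullback of $R$ is the sum of the curves fixed pointwise by some element of $\tilde\imath G$.
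\end{lemma}

\begin{proof}
All rational curves of $\widetilde S$ lie in fibres, so $\widetilde S$ is minimal and not ruled. As $K_{\widetilde S}^2>0$, it is of general type. The same holds for its \'etale quotient $S$, and $\chi(\mathcal O_S)=1$.

Since $S/i$ is rational, all holomorphic $1$-forms on $S$ are anti-invariant. The product of two of them is an invariant $2$-form, hence zero. So the Albanese map is a fibration over a curve of genus $q(S)$. The map $S\to\widetilde E/G$ factors through it and has connected fibres. It is therefore the Albanese fibration, and $q(S)=1$. The last assertion holds because $\widetilde S\to S$ is \'etale.
\end{proof}

For $K^2=6,7,8$ we take $G=\{u\mapsto\pm u^{\pm1}\}\cong\mathbb Z_2^2$ and
\begin{equation}\label{E}
\widetilde E:\quad y^2=u^4-cu^2+1,\qquad c\neq\pm2.
\end{equation}
The group acts freely on $\widetilde E$ by $(u,y)\mapsto(-u,-y)$ and $(u,y)\mapsto(1/u,-y/u^2)$. The four roots of the quartic form one $G$-orbit. Suppose that $T$ is a smooth surface with an action of $G$ such that:
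\begin{itemize}
\item[(i)] $T/G$ is rational, and each $\gamma\neq1$ in $G$ has finitely many fixed points;
\item[(ii)] there is an equivariant, relatively minimal fibration $u:T\to\mathbb P^1$ of genus $g\geq2$;
\item[(iii)] the sum $B_0$ of the components of odd multiplicity in the fibre over a root $u_0$ of the quartic is smooth.
\end{itemize}
The normalization $\widehat S$ of $T\times_{\mathbb P^1}\widetilde E$ is a smooth double cover of $T$, branched on the four disjoint translates of $B_0$. If $\widehat R$ is its ramification divisor, then
\begin{equation}\label{inv}
\begin{aligned}
K_{\widehat S}^2&=2K_T^2+8K_TB_0+2B_0^2,\\
\chi(\mathcal O_{\widehat S})&=2\chi(\mathcal O_T)+K_TB_0+\tfrac12B_0^2,\\
K_{\widehat S}\widehat R&=4K_TB_0+2B_0^2.
\end{aligned}
\end{equation}
We let $\widetilde S$ be the relatively minimal model of $\widehat S\to\widetilde E$, with the diagonal action of $G$ and $\tilde\imath:y\mapsto-y$. By (i), no element $\tilde\imath\gamma$ with $\gamma\neq1$ fixes a curve pointwise. So the pullback of $R$ to $\widetilde S$ is the direct image of $\widehat R$.

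If the fibre over $u_0$ is smooth, then $\widetilde S=\widehat S$, and (\ref{inv}) gives
\begin{equation}\label{smooth}
K_S^2=\tfrac12K_T^2+4(g-1),\qquad 2\chi(\mathcal O_S)=\chi(\mathcal O_T)+g-1,\qquad K_SR=2g-2.
\end{equation}

\section{Equations of double planes with $\phi_2$ not composed with $i$}\label{examples}

We construct double planes with $p_g=q=1$ and the following invariants.
$$
\begin{array}{c|ccccc}
K^2&8&7&6&5&4\\ \hline
g&4&5&3&2&2\\
K_SR&6&5&4&3&2
\end{array}
$$
In every column $K_SR=K^2-2$. By Proposition \ref{formulas} this means $h=1$ and $t=K^2+2$, which proves Theorem \ref{main}, b).

\subsection{$K^2=8$ and $g=4$}\label{K8}

These are the invariants of Rito's example. We include a construction which needs no computer. It uses a product of curves, as in the work of Pardini (\cite{Pa}) and Polizzi (\cite{Po}).

On the elliptic curve $v^2=\tau^3+1$, the function $(1+v)/(1-v)$ has divisor $3P-3P'$ with $P\neq P'$. It is thus neither a square nor a cube. Hence
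$$s^6=\frac{1+v}{1-v}$$
defines a connected cyclic cover $F$ of degree $6$, ramified with index $2$ over $P$ and $P'$. The genus of $F$ is $4$. With $\epsilon$ a primitive sixth root of unity, define automorphisms of $\mathbb P^1\times F$ by
$$\rho(x,\tau,v,s)=(\epsilon x,\tau,v,\epsilon s),\qquad \sigma(x,\tau,v,s)=(1/x,\tau,-v,1/s).$$
They generate a dihedral group of order $12$, which acts faithfully on each factor. The quotient of $F$ by this group is the $\tau$-line.

The element $\rho^2$ acts freely on $F$. So $T:=(\mathbb P^1\times F)/\langle\rho^2\rangle$ is a $\mathbb P^1$-bundle over a curve of genus $2$, with $K_T^2=-8$ and $\chi(\mathcal O_T)=-1$. The group $\langle\rho,\sigma\rangle/\langle\rho^2\rangle\cong G$ and the function $u:=x^3$ satisfy (i) and (ii), the general fibre being $F$. For general $c$, formulas (\ref{smooth}) give $K_S^2=8$, $\chi(\mathcal O_S)=1$ and $K_SR=6$, and Lemma \ref{recognize} applies.

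\subsection{$K^2=6$ and $g=3$}\label{K6}

In this section and the next, $T$ is a blow-up of $\mathbb P^1\times C$, where
$$C:\quad v^2=\zeta^4-e\zeta^2+1,\qquad e\neq\pm2.$$
The generators $u\mapsto-u$ and $u\mapsto1/u$ of $G$ act by
$$(x,\zeta,v)\mapsto(-x,-\zeta,v),\qquad (x,\zeta,v)\mapsto(1/x,1/\zeta,v/\zeta^2).$$
The action is faithful on each factor, and $C/G\cong\mathbb P^1$. We shall only blow up orbits of points over $v=0$, and these have trivial stabilizer. So (i) holds. Note that every rational curve of $T$ lies in a fibre of $T\to C$.

Take $e=0$ and
\begin{equation}\label{u6}
u=\frac PQ=\frac{\zeta(x^4-3)+4x}{1-3x^4+4\zeta x^3}.
\end{equation}
This function is equivariant. The pencil $\langle P,Q\rangle$ has bidegree $(4,1)$ in $(x,\zeta)$, and $P$ is irreducible. So its general member is the graph of a rational function $\zeta(x)$ of degree $4$. The pullback of this graph to $\mathbb P^1\times C$ is irreducible, since no rational curve dominates $C$. It has self-intersection $16$ and canonical degree $-4$.

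On the diagonal $x=\zeta$ we find
$$P=\zeta(\zeta^4+1),\qquad Q=\zeta^4+1,\qquad \partial_xP=4(\zeta^4+1),\qquad \partial_xQ=0.$$
If $\zeta_0^4=-1$, then $\zeta-\zeta_0$ has a double zero on $C$. Hence all members of the pencil on $\mathbb P^1\times C$ are singular at the four points $x=\zeta$, $v=0$. As $4\cdot2^2=16$, there are no other base points, and one blow-up at each of them resolves the pencil.

The resulting surface $T$ has $K_T^2=-4$ and $\chi(\mathcal O_T)=0$. The fibres of $u$ have canonical degree $-4+8=4$, so $g=3$. The $(-1)$-curves of $T$ are the four exceptional curves and the strict transforms of the rulings through the base points. Each has degree $2$ over the $u$-line, so (ii) holds.

For general $c$, formulas (\ref{smooth}) give $K_S^2=6$, $\chi(\mathcal O_S)=1$ and $K_SR=4$, and Lemma \ref{recognize} applies.

\subsection{$K^2=7$ and $g=5$}\label{K7}

Now take $e=1/2$, $c=61/32$ and
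\begin{equation}\label{u7}
u=\frac{(2\zeta^2+3)\psi-4\zeta}{3\zeta^2+2-4\zeta\psi},\qquad\text{where}\quad\psi=\frac{x^3+2x}{2x^2+1}.
\end{equation}
Since $\psi(-x)=-\psi(x)$ and $\psi(1/x)=1/\psi(x)$, the function $u$ is equivariant.

The numerator of $\psi'$ is $2x^4-x^2+2$. So $\psi$ has four simple critical points $\zeta_0,\ldots,\zeta_3$, and these are also the branch points of $C$ over the $\zeta$-line. The critical values $\psi_k:=\psi(\zeta_k)$ satisfy
$$\psi_k=\frac{3\zeta_k^2+2}{4\zeta_k},\qquad \frac1{\psi_k}=\frac{2\zeta_k^2+3}{4\zeta_k},\qquad \Big(\psi_k+\frac1{\psi_k}\Big)^2=\frac{125}{32}=c+2.$$
They form a $G$-orbit. Hence they are distinct, and the numbers $u_k:=-1/\psi_k$ are the roots of $u^4-cu^2+1$.

\medskip
\noindent{\em The pencil in the coordinates $(\psi,\zeta)$.}
Here it has bidegree $(1,2)$. As a M\"obius transformation of $\psi$, formula (\ref{u7}) has determinant $3(2\zeta^4-\zeta^2+2)$. It follows that the base points are the four points $(\psi_k,\zeta_k)$, and that $u=u_k$ on the line $\zeta=\zeta_k$. The self-intersection is $4$, so all members are smooth at the base points.

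The member $u=u_0$ is therefore the union of the line $\zeta=\zeta_0$ and a curve of bidegree $(1,1)$ which contains $(\psi_k,\zeta_k)$ for $k=1,2,3$, but not for $k=0$. No two of these points share a coordinate. So this curve is the graph $\zeta=\mu(\psi)$ of a M\"obius transformation, and $\mu^{-1}(\zeta_0)$ is not a critical value of $\psi$.

\medskip
\noindent{\em The pencil on $\mathbb P^1\times C$.}
Let $x_k\neq\zeta_k$ be the other point of $\psi^{-1}(\psi_k)$. There are two base points on the ruling $\zeta=\zeta_k$, with ideals
$$\big(v^2,(x-\zeta_k)^2\big)\qquad\text{and}\qquad\big(v^2,x-x_k\big).$$
The first is resolved by one blow-up, whose exceptional curve is a bisection. The second needs two blow-ups. These produce a section and a $(-2)$-curve, and the latter has multiplicity $1$ in the fibre over $u_k$. The ruling itself becomes a $(-2)$-curve. The resulting surface $T$ has
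$$K_T^2=-12,\qquad\chi(\mathcal O_T)=0,$$
and none of its $(-1)$-curves lies in a fibre of $u$.

The fibre over $u_0$ is
$$Z+2\Gamma+N,$$
where $\Gamma$ comes from the ruling $\zeta=\zeta_0$, $N$ is the exceptional $(-2)$-curve meeting it, and $Z$ is the strict transform of the curve $\zeta=\mu(\psi(x))$.

This last curve is a double cover of the $x$-line. It has nodes over $x=\zeta_1,\zeta_2,\zeta_3$, which are base points and are resolved in $T$. It is simply branched over $x_1,x_2,x_3$ and over the three points of $(\mu\circ\psi)^{-1}(\zeta_0)$. Thus $Z$ is smooth of genus $2$, meets $\Gamma$ transversally in three points, and is disjoint from $N$. From $Z(Z+2\Gamma+N)=0$ we get
$$Z^2=-6,\qquad K_TZ=8.$$
The fibre is connected and has a reduced component, so the general fibre is connected. Its genus is $5$. Conditions (ii) and (iii) hold, with $B_0=Z+N$.

\medskip
\noindent{\em The invariants.}
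We have $B_0^2=-8$ and $K_TB_0=8$, so (\ref{inv}) gives
$$K_{\widehat S}^2=24,\qquad\chi(\mathcal O_{\widehat S})=4,\qquad K_{\widehat S}\widehat R=16.$$
The fibre of $\widehat S$ over $u_0$ consists of a genus $2$ curve over $Z$, an elliptic curve over $\Gamma$, and a $(-1)$-curve over $N$. Hence $\widetilde S$ is obtained by contracting four $(-1)$-curves, each a connected component of $\widehat R$. Lemma \ref{recognize} applies, and
$$K_S^2=\frac{24+4}{4}=7,\qquad K_SR=\frac{16+4}{4}=5.$$

\subsection{$K^2=5,4$ and $g=2$}\label{K54}

For a polynomial $p(x)$ of degree at most $2$, regarded as a binary quadratic form, write $\bar p(x):=x^2p(1/x)$. We use the following data.
$$
\begin{array}{c|c|c|c|c|c}
K^2&p&\bar p&r=\bar r&\lambda&u_0\\ \hline
5&4x-10&4x-10x^2&-10x^2+33x-10&4&4\\
4&1-4x^2&x^2-4&0&-2&2
\end{array}
$$
In both cases $p\bar p$ has four distinct zeros on $\mathbb P^1$. Put
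$$f_1:=up-\lambda\bar p,\qquad f_2:=\lambda up-\bar p,\qquad H:=u^2p+ur+\bar p,\qquad f:=f_1f_2H.$$
Then $f$ has bidegree $(6,4)$ in $(x,u)$, and $x^6u^4f(1/x,1/u)=f(x,u)$.

Let $c_0:=u_0+1/u_0$, let $c$ be general, and consider the equations
\begin{equation}\label{g2}
s^2=uf(x,u),\qquad y^2=(u^2-c_0u+1)(u^2-cu+1).
\end{equation}
The second defines an elliptic curve $\widetilde E$. The first defines a double cover of $\mathbb P^1\times\widetilde E$, fibred over $\widetilde E$ in curves of genus $2$. Let $\widetilde S$ be its relatively minimal model. We take $\tilde\imath:y\mapsto-y$ and $G=\langle\theta\rangle$, where
$$\theta(x,u,s,y)=\big(1/x,\ 1/u,\ s/(xu)^3,\ -y/u^2\big).$$
The involution $\theta$ commutes with $\tilde\imath$ and acts freely on $\widetilde E$.

\medskip
\noindent{\em Rationality of the quotient.}
The surface $\widetilde S/\tilde\imath$ is birational to $s^2=uf$. In the coordinates $x$, $z:=up/\bar p$ and $s':=sp/\bar p^{\,2}$, this equation reads
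\begin{equation}\label{conic}
s'^2=z(z-\lambda)(\lambda z-1)\big(z^2\bar p+zr+p\big).
\end{equation}
This is a smooth conic over $\mathbb C(z)$, because $p$ has distinct zeros. So $\widetilde S/\tilde\imath$ is rational, and by Castelnuovo's theorem so is its quotient by $\theta$.

\medskip
\noindent{\em The singularities of $f=0$.}
The curves $f_1=0$ and $f_2=0$ are the graphs $u=\lambda^{\pm1}\bar p/p$. They are smooth, and meet only at the four points
\begin{equation}\label{pts}
u=0,\ \bar p=0\qquad\text{and}\qquad u=\infty,\ p=0.
\end{equation}
At the two points with $u=0$, the branches of $f_1$, $f_2$, $H$ are tangent to the curves $\bar p=\kappa up$, with $\kappa=1/\lambda$, $\lambda$ and $-r/p$ respectively. For $K^2=4$ the last value is $0$. For $K^2=5$ it is $-1$ at $x=0$ and $4/21$ at $x=2/5$. So these are ordinary triple points, with branches transverse to the line $u=0$. By symmetry the same holds at $u=\infty$.

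For $K^2=5$ we have
$$H=\big(u(2x-5)+2x\big)\big(2-5x+2u\big).$$
The two factors are smooth curves of bidegree $(1,1)$, which meet at $(x,u)=(2,4)$ and $(1/2,1/4)$. Up to a constant,
$$f(x,4)=(x-2)^3(x+8)(x^2-1).$$
At $(2,4)$ the two factors of $H$ and the curve $f_2=0$ have slopes $du/dx=10$, $5/2$ and $25/2$. So this is an ordinary triple point with branches transverse to $u=u_0$, and by symmetry the same holds at $(1/2,1/4)$. Away from these two points and the points (\ref{pts}), $f$ has multiplicity at most $2$.

For $K^2=4$ the curve $H=x^2(1-4u^2)+u^2-4=0$ is smooth, so $f$ has multiplicity at most $2$ away from the points (\ref{pts}). Up to a constant,
$$f(x,2)=x^4(x^2+1).$$
Near $(0,2)$ we have $f_2=15x^2-2(u-2)+\cdots$ and $H=-15x^2+4(u-2)+\cdots$, where the omitted terms lie in the ideal $(u-2)(x^2,u-2)$.

\medskip
\noindent{\em The invariants.}
On $\mathbb P^1\times\widetilde E$ the branch locus is the pullback of $f=0$ together with the four fibres over $u=0,\infty$. Its numerical class is $6\Sigma+12\Phi$, where $\Sigma=\{x\}\times\widetilde E$ and $\Phi$ is a fibre over $\widetilde E$. A smooth curve in this class would give $\chi=12$ and $K^2=24$.

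The map $u:\widetilde E\to\mathbb P^1$ is ramified over $u_0^{\pm1}$ and over two general values. So the branch locus is reduced and has the following singularities, besides double points:
\begin{itemize}
\item eight ordinary quadruple points, two on each fibre over $u=0,\infty$;
\item one point over each of $u_0^{\pm1}$, which is an ordinary $(3,3)$-point if $K^2=5$ and an ordinary quadruple point if $K^2=4$.
\end{itemize}
In the minimal resolution of the double cover, a quadruple point gives an elliptic curve of self-intersection $-2$ and lowers $(\chi,K^2)$ by $(1,2)$. A $(3,3)$-point gives an elliptic curve of self-intersection $-1$ and lowers $(\chi,K^2)$ by $(1,1)$.

Each of the four fibres over $u=0,\infty$ consists of two elliptic curves and a $(-1)$-curve, which we contract. Each fibre over $u_0^{\pm1}$ has the form $Z+Z'$, where $Z'$ is the exceptional elliptic curve and $Z$ is an irreducible double cover of the $x$-line. Here $KZ=2-KZ'$, which is $1$ if $K^2=5$ and $0$ if $K^2=4$. Near all other fibres the canonical class is the pullback of the ample class $\Sigma+6\Phi$. So we have reached the relatively minimal model, and
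$$\chi(\mathcal O_{\widetilde S})=12-8-2=2,$$
$$K_{\widetilde S}^2=24-16+4-2=10\qquad\text{or}\qquad K_{\widetilde S}^2=24-16+4-4=8.$$
By Lemma \ref{recognize}, $S=\widetilde S/\theta$ is a double plane with $p_g=q=1$, $g=2$ and $K_S^2=5$ or $4$, respectively.

It remains to compute $K_SR$. The involution $\tilde\imath$ fixes pointwise the two smooth fibres over the roots of $u^2-cu+1$, and the two curves $Z$. It does not fix $Z'$ pointwise, because $Z'$ meets $Z$ and the fixed locus is smooth. The involution $\tilde\imath\theta$ sends $(x,u)$ to $(1/x,1/u)$. So a curve fixed by it lies over a point with $x=\pm1$, $u=\pm1$, and is a $(-2)$-curve. Therefore $K_SR=2+KZ$, which is $3$ for $K_S^2=5$ and $2$ for $K_S^2=4$.

This completes the proof of Theorem \ref{main}.

\appendix
\section{Appendix: plane models}\label{planes}

In Sections \ref{K8}--\ref{K7}, the function field of $S$ is generated over that of $S/i$ by $w=(u^2-u^{-2})y/u$, and
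$$w^2=(U^2-4)(U-c),\qquad U:=u^2+u^{-2}.$$
In Section \ref{K54} it is generated by $w=(u-u^{-1})y/u$, and
$$w^2=(U^2-4)(U-c_0)(U-c),\qquad U:=u+u^{-1}.$$
These equations become plane models once $U$ is written in terms of generators $X,Y$ of $\mathbb C(S/i)$. In each case below, $Y$ generates the invariant functions on the base of the ruling, and $X$ is an invariant function of degree $1$ on its fibres.

\medskip
\noindent$K^2=8$. Take $Y=\tau$ and $X=v(x+s)/(x-s)$. After removing square factors, the equation is
$$w^2=Yv^2\Big[(1+v)^2(X+v)^{12}+(1-v)^2(X-v)^{12}+cY^3(X^2-v^2)^6\Big].$$
The right-hand side is a polynomial in $X$, $Y$ and $v^2=Y^3+1$.

\medskip
\noindent$K^2=7,6$. Take
$$Y=\frac{v}{\zeta^2+1},\qquad X=\frac{\zeta^2-1}{\zeta^2+1}\cdot\frac{x+\zeta}{x-\zeta}.$$

\medskip
\noindent$K^2=5,4$. On the conic (\ref{conic}) we have $\theta(x,z,s')=(1/x,1/z,s'/(xz^3))$, and we take $Y=z+1/z$.

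For $K^2=5$ the last factor of (\ref{conic}) is $(2+2z-5xz)(2x-5+2xz)$. We set
$$m=\frac{\sqrt{-1}\,s'}{z(z-4)(2x-5+2xz)},\qquad X=\Big(z-\frac1z\Big)\frac{m+1}{m-1}.$$
Here $m^2$ is a M\"obius function of $x$ over $\mathbb C(z)$, and $\theta$ sends $m$ to $1/m$.

For $K^2=4$ put $\xi=x(z+2)/(2z+1)$ and $\eta=s'/(z(2z+1))$. Then (\ref{conic}) becomes
$$\eta^2=3(\xi^2+1)-2\Big(z-\frac1z\Big)(\xi^2-1),$$
and $\theta$ sends $(\xi,\eta)$ to $(1/\xi,\eta/\xi)$. Projection from the point $(1,\sqrt6)$ gives
$$X=\Big(z-\frac1z\Big)\frac{2\eta-\sqrt6\,(\xi+1)}{\xi-1}.$$

\end{document}
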